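\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf THE INCOMPLETENESS THEOREM FOR $\Omega$,\\[4pt]
WITH PROBABILITY IN PLACE OF PROGRAM SIZE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

Chaitin showed that a sound formal axiomatic system generated by an
$N$-bit program determines at most $N+c$ bits of the halting probability
$\Omega$. I prove the same bound, still with only a constant error, when
$N$ is replaced by $-\log_2$ of the probability that a random program
generates some sound extension of the system. No computable function of
this smaller measure bounds the old one. More generally, a random program
soundly confines $\Omega$ to a given set of measure $\varepsilon$ with
probability $O(\varepsilon)$, and this is tight. If the program may
determine any $n$ bits it likes, the bound $O(2^{-n})$ fails. For computable
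nondecreasing $g$, the probability is then $O(g(n)2^{-n})$ exactly when
$\sum 1/g(n)$ converges.

\section*{Introduction}

The main theorem of Chaitin's lecture ``An Invitation to Algorithmic
Information Theory'' (1996) deals with one formal axiomatic system at a
time. If the system is sound and an $N$-bit program generates its theorems,
then it determines at most $N+15328$ bits of $\Omega$.

This can be read as a statement about chance. Suppose that the program is
written by tossing a coin. Then each particular program that soundly
determines $n$ bits of $\Omega$ has probability $O(2^{-n})$ of turning up.
But there are infinitely many such programs. Is their {\em total\/}
probability also $O(2^{-n})$?

The answer depends on whether the $n$ positions are named in advance.
\begin{itemize}
\item If they are, the answer is yes, however the positions are scattered.
The same holds for any other condition on $\Omega$ of measure $2^{-n}$.
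This is Theorem~1, the main result, and it contains Chaitin's theorem apart
from the value of the constant.

\item The total cannot be estimated by its largest term. There are theories
determining $n$ bits that a random program soundly extends with probability
about $2^{-n}$, although the shortest program that does so is longer than
any prescribed computable function of $n$. This is Theorem~2.

\item If the positions are left free, the answer is no. The total exceeds
$2^{-n}n\log n$ infinitely often, and it is
$o(2^{-n}n(\log n)^{1+\epsilon})$ for every $\epsilon>0$. Theorem~3 gives
the exact dividing line.
\end{itemize}

\section*{Earlier bounds on $\Omega$ revisited}

Chaitin introduced $\Omega$ and proved it irreducible in {\it Journal of the
ACM\/} 22 (1975). Scattered bits appear in his ``Incompleteness Theorems for
Random Reals'' ({\it Advances in Applied Mathematics\/} 8, 1987), along with
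criteria involving convergent series. The form that measures a system by an
unending self-delimiting program is in ``Information-Theoretic
Incompleteness'' ({\it Applied Mathematics and Computation\/} 52, 1992).
Other versions of his LISP give other constants, such as 2933 in ``A New
Version of Algorithmic Information Theory'' (chao-dyn/9506003).

As far as I know, $N+c$ has remained the best published general bound.
Solovay (in {\it Finite Versus Infinite,} 2000) and Calude ({\it Theoretical
Computer Science\/} 284, 2002) tailor the machine to one given theory, which
then determines no bits, or only an initial run of 1's. Miller and Yu
({\it Transactions of the AMS\/} 360, 2008) sharpen the irreducibility
inequality for initial segments to $\sum_N 2^{N-H(\Omega_N)}<\infty$.

The closest ancestor of Theorem~1 is due to Levin (``On the Notion of a
Random Sequence,'' 1973). His theorem implies that a probabilistic machine
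prints the {\em first\/} $n$ bits of $\Omega$ with probability $O(2^{-n})$.
It relies on the fact that two sets defined by initial segments are either
nested or disjoint, which is false for scattered bits.

The probability $P(T)$ of generating exactly a set $T$ comes from Chaitin's
``Algorithmic Entropy of Sets'' (1976). Solovay (``On Random R.E. Sets,''
1977) showed that some program of length $-3\log_2P(T)$ generates $T$, up to
a logarithmic term. Shekhovtsov, Vereshchagin and Zakharov
(arXiv:2312.04187) reduced the 3 to 2. Combined with Chaitin's theorem, this
gives about $-2\log_2P(T)$ bits of $\Omega$. A routine covering argument
does better, and proves the bit count in Theorem~1 with a logarithmic error.
The new point is the removal of that error. Theorem~3 shows that the routine
argument, which ignores the positions, cannot remove it.

Finally, Bienvenu, Romashchenko, Shen, Taveneaux and Vermeeren (``The
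Axiomatic Power of Kolmogorov Complexity,'' arXiv:1301.3392) study random
axioms that are provably likely to be true. They show that a statement
obtained with probability greater than the allowed risk of error was
provable already. Here the risk is unrestricted, and the question is how
small the chance of success must be.

\section*{Random theories \& a smaller complexity measure}

Let $U$ be Chaitin's universal machine and $\Omega$ its halting probability.
Only two features of $U$ matter. It reads its program on demand, at most one
bit per step, and it may display statements while it runs. And for every
algorithm $M$ that tosses coins and displays statements there is a prefix
$\phi_M$ that makes $U$ imitate $M$, with the rest of the program as the
coin tosses.

Write $\Omega=0.\Omega(1)\Omega(2)\ldots$ and identify it with its sequence
of bits. Let $\lambda$ be the fair-coin measure on infinite sequences. A
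{\it finite condition\/} is a set $C$ of sequences defined by a truth table
on finitely many bits. The language is assumed to contain a statement
``$\Omega\in C$'' for each finite condition, and it may contain anything
else. Giving the value of a bit is a special case.

A {\it theory\/} is a set of statements, and it is {\it sound\/} if all of
them are true. The sequences that a theory $T$ leaves as candidates for
$\Omega$ form the closed set
\[
  [T]=\bigcap\,\{\,C:\ \text{``$\Omega\in C$'' belongs to }T\,\}.
\]
If $T$ is sound, then $\Omega\in[T]$. Say that $T$ {\it determines\/} bit
$i$ if all members of $[T]$ agree at position $i$.

The usual complexity $H(T)$ is the length of the shortest program that makes
$U$ display exactly $T$ without ever running out of data. A formal axiomatic
system is a theory with $H(T)<\infty$.

Now give $U$ an infinite sequence $\xi$ of coin tosses as its program, and
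let $T_\xi$ be the theory it displays. Displaying a given statement is an
open event, so all the events below are Borel. For sound $T$, define
\[
  J(T)=-\log_2\Pr\,[\,T_\xi\text{ is sound and }T_\xi\supseteq T\,].
\]
A shortest program for $T$ is one way for this event to occur, so with
$P(T)=\Pr[T_\xi=T]$ we have
\[
  J(T)\le-\log_2P(T)\le H(T).
\]
Likewise $J(T)\le H(T')$ for every sound $T'\supseteq T$.

For a string $p$ of length $t$, let $F(p)$ be the intersection of the finite
conditions that $U$ displays in its first $t$ steps on a tape beginning with
$p$. It is a finite condition computable from $p$. If $\xi_t$ denotes the
first $t$ bits of $\xi$, the sets $F(\xi_t)$ decrease to $[T_\xi]$. By
compactness, if $[T_\xi]$ lies inside a finite condition, then so does
$F(\xi_t)$ for all large $t$.

I use two standard facts about $\Omega$. Both are in Downey and
Hirschfeldt's {\it Algorithmic Randomness and Complexity\/} (2010). First,
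$\Omega$ is irrational and is the limit of a computable nondecreasing
sequence of rationals $\omega_t$. Second, $\Omega$ is Martin-L\"of random,
which by Schnorr's theorem is equivalent to $H(\Omega_N)>N-O(1)$. Randomness
is needed in three forms.
\begin{itemize}
\item[(R1)] If $V_d$ is a union of finite conditions enumerated effectively
from $d$, and $\lambda(V_d)\le2^{-d}$ for all $d$, then $\Omega\notin V_d$
for some $d$.

\item[(R2)] Let $f$ be the sum of a computable sequence of nonnegative
rational-valued functions, each depending on finitely many bits. If
$\int f\,d\lambda<\infty$, then $f(\Omega)<\infty$.

\item[(R3)] If $E_r$ is a computable sequence of independent finite
conditions with $\sum\lambda(E_r)=\infty$, then $\Omega\in E_r$ for
infinitely many $r$.
\end{itemize}
(R1) is the definition. For (R2), apply it to the sets $\{f>K2^d\}$, where
$K$ is an integer above the integral. If (R3) failed, then for some $r_0$
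the sequence $\Omega$ would lie outside $E_{r_0}\cup\cdots\cup E_r$ for every
$r$. These complements have computable measures tending to 0, contrary to
(R1).

\section*{A guessing program that knows when to wait}

The lower bounds in Theorems 2 and 3 come from one program. It guesses every
bit of $\Omega$ by tossing a coin, but it chooses the order in which to
announce its guesses. It also consults the approximations $\omega_t$, which
sometimes let it stop before a wrong announcement.\footnote{Probabilistic
strategies that wait for an enumerable event also appear in Buss and Minnes,
``Probabilistic Algorithmic Randomness,'' {\it Journal of Symbolic Logic\/}
78 (2013).}

A {\it schedule\/} of length $L$ with $R$ {\it checkpoints\/} uses a fixed
finite number of coin tosses to draw a uniformly distributed $L$-bit string
$x$, together with sets of positions
\[
  \{1,\ldots,L\}\supseteq D_1\supseteq\cdots\supseteq D_R .
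\]
The guesses in $D_j$ are the ones still withheld at checkpoint $j$. The sets
may depend on $x$, but their sizes $w_j=|D_j|$ must not be random. The
{\it gain\/} of checkpoint $j$ on an $L$-bit string $u$ is
\[
  \nu_j(u)=2^{L-w_j}\Pr\,[\,x\text{ agrees with }u\text{ outside }D_j\,].
\]
Announcing guesses in a fixed order gives gain 1.

Given a computable sequence of schedules, the program $M$ works in rounds,
one for each schedule. A round occupies the next $R+L$ positions of
$\Omega$. The first $R$ are its {\it gates,} and the other $L$ are its
{\it block.}

At the start of a round, $M$ draws the schedule with fresh coins and takes
$x$ as its guess for the block. It tosses one more coin for each gate. Write
$X(i)$ for its guess at position $i$. To {\it announce\/} position $i$ is to
display the statement that $\Omega(i)=X(i)$. For $j=1,\ldots,R$ in turn, $M$
does the following, where $i$ is the position of the $j$th gate.
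\begin{enumerate}
\item Announce every position of the block outside $D_j$.
\item If $X(i)=1$, wait for a $t$ with $\omega_t>0.X(1)\ldots X(i)$.
\item Announce position $i$.
\end{enumerate}
Then it announces the rest of the block and begins the next round. In
parallel with all this, it displays every finite condition implied by its
announcements.

\begin{quote}
{\bf Lemma 1.} Let the $j$th gate of some round be at a position $i$ with
$\Omega(i)=0$. Let $u$ be the contents of $\Omega$ on the block of that
round, and put $n=i-1+L-w_j$. Consider the event that the guesses before $i$
are right, $X(i)=1$, and $x$ agrees with $u$ outside $D_j$. It has
probability $2^{-n-1}\nu_j(u)$. When it occurs, $M$ waits forever at this
gate, having announced exactly $n$ bits, all correctly.
\end{quote}

The first $i$ guesses are uniform and independent of the current schedule.
So the probability is $2^{-i}\cdot2^{-(L-w_j)}\nu_j(u)$, as claimed.

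At an earlier gate, the number in step 2 is a truncation of $\Omega$. It is
therefore less than $\Omega$, and the wait ends. At position $i$ the number
is $0.\Omega(1)\ldots\Omega(i-1)1$. This exceeds $\Omega$, so the wait never
ends. By then $M$ has announced the positions before $i$ and the block
positions outside $D_j$, and these guesses are right. This proves Lemma~1.

\section*{Programming a large gain with Gray codes}

The next task, needed for Theorem~3, is to build schedules with large gains.
Say that a schedule {\it reaches\/} $G$ on $u$ if $\nu_j(u)\ge G$ for some
$j$. Each $\nu_j$ has average value 1, so $R$ checkpoints can reach $G$ on
at most a fraction $R/G$ of all strings. The goal is to attain this bound up
to a constant factor, with length $O(R)$.

The basic component nearly quadruples the odds on nearly a quarter of all
strings.

\begin{quote}
{\bf Lemma 2.} For each power of two $s\ge16$ there is a schedule with one
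checkpoint and length at most $s^4$ that reaches $4(1-1/s)$ on a fraction at
least $\frac14(1-4/s)$ of all strings.
\end{quote}

The idea is to withhold bits whose errors push a checksum toward a chosen
range.

Put $Q=s^3$. Divide the block into $Q$ registers of $\log_2Q$ bits each, so
that $L=3s^3\log_2s\le s^4$. Read each register as a residue modulo $Q$ in
the cyclic Gray code. In this code, adding 1 flips exactly one bit, and so
does subtracting 1. Let $x_i$ be the residue in register $i$ of $x$, and let
$\sigma(x)=\sum_ix_i \bmod Q$.

Draw $x$ uniformly, and independently draw $a$ uniformly from
$A=\{0,\ldots,Q/4-1\}$. Let $q\in\{0,\ldots,Q-1\}$ be the residue of
$a-\sigma(x)$. In each register $i\le q$, withhold the bit whose flip adds
1. In each register $i>q$, withhold the bit whose flip subtracts 1. Exactly
$Q$ bits are withheld. A given pair $(x,q)$ is drawn with probability
$2^{-L}\cdot4/Q$ if $\sigma(x)+q\in A$ modulo $Q$, and otherwise never.

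Now fix $u$ and $q$. A string $x$ agrees with $u$ outside its withheld bits
exactly when there is an $e\in\{0,1\}^Q$ with
\[
  u_i=x_i+e_i\quad(i\le q),\qquad u_i=x_i-e_i\quad(i>q).
\]
There is one such $x$ for each $e$, and it satisfies
\[
  \sigma(x)+q\equiv\sigma(u)+\beta\pmod Q,\qquad
  \beta=\sum_{i\le q}(1-e_i)+\sum_{i>q}e_i .
\]
For uniform $e$, the number $\beta$ is distributed as the number of heads in
$Q$ tosses, whatever $q$ is. Summing over the $2^Q$ values of $e$ and the
$Q$ values of $q$, and multiplying by $2^{L-Q}$, gives
\[
  \nu_1(u)=4\Pr\,[\,(\sigma(u)+\beta)\bmod Q\in A\,].
\]

By Chebyshev's inequality, $|\beta-Q/2|\le s^2/2$ with probability at least
$1-1/s$. Hence $\nu_1(u)\ge4(1-1/s)$ whenever $(\sigma(u)+Q/2)\bmod Q$ lies
between $s^2/2$ and $Q/4-1-s^2/2$ inclusive. That range contains $Q/4-s^2$
residues, and $\sigma(u)$ is uniform when $u$ is. This proves Lemma~2.

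The component is long compared with its gain. The remedy is to share each
copy of it among many checkpoints.

\begin{quote}
{\bf Lemma 3.} There is an integer $B\ge1$ with the following property. From
each $k\ge0$ one can compute a schedule $\Pi_k$ with $2^k$ checkpoints and
length at most $B2^k$ that reaches $4^k/B$ on a fraction at least $2^{-k}/B$
of all strings.
\end{quote}

There are two ways to combine schedules that are drawn independently on
disjoint blocks.

To run them {\it in series,} go through their checkpoints one schedule after
another. Earlier blocks are fully announced and later blocks are fully
withheld. Either kind of block contributes a factor 1, so each checkpoint
keeps its gain. If one copy reaches $G$ on a fraction at least $\pi$, then
$m$ copies in series reach $G$ on a fraction at least $1-(1-\pi)^m$.

To {\it hold\/} a one-checkpoint schedule during another schedule, add its
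withheld set to every $D_j$ of the other. By independence, the gains
multiply.

Let $\Pi_0$ have length 0 and one checkpoint, of gain 1. Let $s_k$ be the
least power of two that is at least $16(k+1)^2$. Form $\Pi_{k+1}$ by running
two copies of $\Pi_k$ in series while holding the component of Lemma~2 with
$s=s_k$.

The number of checkpoints doubles at each step. The lengths satisfy
$L_{k+1}\le2L_k+s_k^4$, so
\[
  L_k\le2^k\sum_{j\ge0}s_j^4\,2^{-j-1}=O(2^k).
\]
By induction, $\Pi_k$ reaches $G_k$ on a fraction at least $\pi_k$, where
$G_0=\pi_0=1$ and
\[
  G_{k+1}=4\Bigl(1-\frac1{s_k}\Bigr)G_k,\qquad
  \pi_{k+1}=\frac14\Bigl(1-\frac4{s_k}\Bigr)\bigl(2\pi_k-\pi_k^2\bigr)
  =\frac{\pi_k}2\Bigl(1-\frac4{s_k}\Bigr)\Bigl(1-\frac{\pi_k}2\Bigr).
\]
In particular $\pi_k\le2^{-k}$. Both $\sum1/s_k$ and $\sum\pi_k$ therefore
converge, so the products of the correction factors stay above a positive
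constant. Thus $G_k/4^k$ and $2^k\pi_k$ are bounded away from 0. This proves
Lemma~3.

\section*{Proof that all programs together do no better than blind guessing}

\begin{quote}
{\bf Theorem 1.} There is a constant $c$ such that for every closed set $S$
of sequences,
\[
  \Pr\,[\,T_\xi\text{ is sound and }[T_\xi]\subseteq S\,]\le2^c\lambda(S).
\]
Consequently every sound theory $T$ has $\lambda([T])\ge2^{-J(T)-c}$, and it
determines at most $J(T)+c$ bits of $\Omega$.
\end{quote}

The plan is to cover every finite condition that is proved much more often
than its measure warrants, and to charge the cost to the programs that prove
it. The danger is that one program may prove many overlapping conditions and
be charged many times. Soundness removes the danger. Once a program has been
charged, every sequence it still allows has been covered, so it can be
ignored from then on. The selection is greedy, as in the Vitali covering
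lemma.

List the finite conditions effectively as $C_1,C_2,\ldots$, with each one
occurring infinitely often. Given $d$, build a set $V_d$ in stages, marking
some strings along the way. At stage $t$, let $W_t$ consist of the $t$-bit
strings $p$ such that $F(p)\subseteq C_t$ and no prefix of $p$ has been
marked. If
\[
  |W_t|\,2^{-t}>2^d\lambda(C_t),
\]
add $C_t$ to $V_d$ and mark every string in $W_t$. Otherwise do nothing.

No marked string is a prefix of another. Hence the numbers $|W_t|2^{-t}$,
summed over the stages at which something is added, total at most 1. It
follows that $\lambda(V_d)\le2^{-d}$. The construction is effective, so by
(R1) there is a $c$ with $\Omega\notin V_c$. From now on take $d=c$.

Let $C$ be a finite condition, and put
\[
  Z=\{\,\xi:\ \Omega\in[T_\xi]\subseteq C\,\}.
\]
Suppose that $\Pr(Z)>2^c\lambda(C)$. Then $Z$ is nonempty, so $\Omega\in C$.

No prefix of a member $\xi$ of $Z$ is ever marked. For if $\xi_t$ were
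marked at stage $t$, we would have
\[
  \Omega\in[T_\xi]\subseteq F(\xi_t)\subseteq C_t\subseteq V_c .
\]

By compactness, the sets $Z_t=\{\xi\in Z:F(\xi_t)\subseteq C\}$ increase to
$Z$. Choose $t$ with $C_t=C$, and so large that $\Pr(Z_t)>2^c\lambda(C)$.
Every $\xi\in Z_t$ has $\xi_t\in W_t$, so $|W_t|2^{-t}\ge\Pr(Z_t)$. Stage $t$
therefore adds $C$ to $V_c$. This puts $\Omega$ in $V_c$, a contradiction.

So $\Pr(Z)\le2^c\lambda(C)$. Every sound $T_\xi$ has $\Omega\in[T_\xi]$, and
the inequality is proved for finite conditions. A closed set is the
intersection of a decreasing sequence of finite conditions, whose measures
tend to its measure. This gives the inequality in general.

For the consequence, take $S=[T]$. If $T_\xi\supseteq T$, then
$[T_\xi]\subseteq[T]$, so $2^{-J(T)}\le2^c\lambda([T])$. If $T$ determines
$n$ bits, then $\lambda([T])\le2^{-n}$, and so
\[
  n\le J(T)+c .
\]
This proves Theorem~1.

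The inequality is tight at every scale. Consider the algorithm that tosses
coins $X(1),X(2),\ldots$ and at stage $t$ asserts that
\[
  \omega_t-2^{-t}\le0.\Omega(1)\ldots\Omega(t)\le0.X(1)\ldots X(t).
\]
If the real number $X=0.X(1)X(2)\ldots$ is at least $\Omega$, all these
assertions are true. Together they confine $\Omega$ to the interval
$[\Omega,X]$. So for $0<\varepsilon<1-\Omega$, the probability in Theorem~1
for $S=[\Omega,\Omega+\varepsilon]$ is at least $2^{-|\phi|}\varepsilon$,
where $\phi$ is the prefix for this algorithm.

\section*{Proof that the new measure can be far below the old one}

Perhaps every theory with small $J$ has a sound extension with a short
program? Then Theorem~1 would reduce to Chaitin's theorem. In fact this
fails by more than any computable amount.

\begin{quote}
{\bf Theorem 2.} For every computable function $h$ on the natural numbers
there is a constant $c_h$ with the following property. For infinitely many
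$n$ there is a finite sound theory $T$ that determines exactly $n$ bits of
$\Omega$ and has
\[
  J(T)\le n+c_h,
\]
while $H(T')>h(n)$ for every sound $T'\supseteq T$.
\end{quote}

The theory will deny one wrong value of a very long block. A single guess at
a random position refutes any value that is wrong in many places. The short
programs, even working together, cannot refute all such values.

Use the guessing program $M$ with the following schedules. A round that
begins after position $n$ has one gate, at position $n+1$, and a block of
length $L=2^{h(n)+n+5}$. Its set $D_1$ contains every block position except
one, chosen uniformly and independently of $x$. By (R3), $\Omega$ has a 0 at
infinitely many gates. Fix such a round with $n$ large, write $h$ for
$h(n)$, and let $u$ be the contents of $\Omega$ on its block.

Let $T^*$ be the union of all sound theories of complexity at most $h$. To
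generate $T^*$, give $h$ in unary. Then give one bit for each string of
length at most $h$, saying whether it is a program for a sound theory. Run
the selected programs in parallel. This shows that $H(T^*)\le2^{h+2}+c'$ for
a fixed $c'$. Since $T^*$ is sound, Theorem~1 gives
\[
  \lambda([T^*])\ge2^{-2^{h+2}-c'-c}.
\]

By Hoeffding's inequality, the sequences whose block differs from $u$ in at
most $L/4$ places have measure at most $e^{-L/8}\le2^{-2^{h+n+2}}$. For large
$n$ this is less than $\lambda([T^*])$. So some $Y\in[T^*]$ has a block $v$
that differs from $u$ in more than $L/4$ places.

Let $T$ consist of the values of the first $n$ bits of $\Omega$ and the
statement that the block is not $v$. This theory is sound and determines
exactly $n$ bits. A sound extension of complexity at most $h$ would be part
of $T^*$, and it would exclude $Y$ from $[T^*]$. So there is no such
extension.

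On the other hand, suppose that $M$ guesses the first $n$ bits correctly,
guesses 1 at the gate, picks a position where $u$ and $v$ differ, and
guesses that position correctly. This has probability at least
\[
  2^{-n}\cdot\tfrac12\cdot\tfrac14\cdot\tfrac12=2^{-n-4}.
\]
By Lemma~1, $M$ then displays a sound theory. Its announcements imply every
statement of $T$, so that theory contains $T$. Hence
$J(T)\le n+4+|\phi_M|$, which proves Theorem~2.

\section*{Proof that choosing the positions helps, and by how much}

Let $p_n$ be the probability that $T_\xi$ is sound and determines at least
$n$ bits of $\Omega$, at any positions.

\begin{quote}
{\bf Theorem 3.} Let $g$ be a computable nondecreasing function with
positive integer values. If $\sum1/g(n)$ converges, then
$2^np_n/g(n)\to0$. If $\sum1/g(n)$ diverges, then $2^np_n/g(n)$ is
unbounded.
\end{quote}

The convergent half is the routine covering argument, of the kind used in
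Chaitin's 1987 paper. Let $I_n$ be the set of strings $p$ such that
$\lambda(F(p))\le2^{-n}$ and no proper prefix of $p$ has this property. Put
\[
  f_n(Y)=\sum_{p\in I_n,\ Y\in F(p)}2^{-|p|}.
\]
Since $I_n$ is prefix-free, $\int f_n\,d\lambda\le2^{-n}$. Suppose that
$T_\xi$ is sound and determines $n$ bits. By compactness $\xi$ has a prefix
$p\in I_n$, and by soundness $\Omega\in F(p)$. Thus $p_n\le f_n(\Omega)$.
Applying (R2) to $\sum_n2^nf_n/g(n)$ shows that $\sum_n2^np_n/g(n)$
converges, so its terms tend to 0.

For the divergent half, each round will give $\Omega$ a small chance of
falling where the gain is large. These chances will have an infinite sum.

It suffices to show that $\limsup2^np_n/g(n)>0$ for every such $g$. Indeed,
that statement can then be applied to $g(n)\lceil\gamma(n)\rceil$, where
$\gamma(n)=\sum_{j\le n}1/g(j)\to\infty$. The reciprocals of this larger
function still have a divergent sum, by the Abel--Dini theorem.

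Take $B$ from Lemma~3. For $r\ge1$ put
\[
  N_r=(B+1)2^{r+1},\qquad a_r=2^r/g(N_r).
\]
Because $g$ is nondecreasing,
\[
  \sum_{n\ge N_1}\frac1{g(n)}\le\sum_r\frac{N_{r+1}-N_r}{g(N_r)}
  =2(B+1)\sum_ra_r ,
\]
so $\sum a_r=\infty$. Call $r$ {\it active\/} if $g(N_r)\le4^r$. An inactive
$r$ has $a_r<2^{-r}$, so the sum over active $r$ also diverges.

For active $r$, let $k=k_r$ be the least nonnegative integer with
$4^k\ge g(N_r)$. Then $k\le r$ and $4^k<4g(N_r)$. For inactive $r$, put
$k=r$. Run the guessing program $M$, using $2^{r-k}$ copies of $\Pi_k$ in
series as the schedule for round $r$. This round has $2^r$ gates and a block
of length at most $B2^r$, so it ends before position $N_r$.

For active $r$, let $E_r$ be the following finite condition on the positions
of round $r$: there is a $j$ such that the $j$th gate holds a 0 and
checkpoint $j$ has gain at least $4^k/B$ on the contents of the block. These
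conditions are computable and independent.

If the block has a checkpoint with that gain, the gate of the first such
checkpoint holds a 0 with probability $1/2$. So Lemma~3 and the inequality
$1-e^{-y}\ge\frac12\min(1,y)$ give
\[
  \lambda(E_r)\ge\frac12\Bigl(1-\bigl(1-2^{-k}/B\bigr)^{2^{r-k}}\Bigr)
  \ge\frac14\min\Bigl(1,\frac{2^r}{4^kB}\Bigr)
  \ge\frac14\min\Bigl(1,\frac{a_r}{4B}\Bigr).
\]
The sum of these measures diverges. By (R3), $\Omega\in E_r$ for infinitely
many active $r$.

For each such $r$, Lemma~1 supplies an $n\le N_r$ such that $M$ soundly
determines $n$ bits with probability at least $2^{-n-1}4^k/B$. These values
of $n$ tend to infinity, since all earlier rounds have been announced.
Finally $4^k\ge g(N_r)\ge g(n)$, so
\[
  p_n\ge\frac{2^{-|\phi_M|}}{2B}\;g(n)\,2^{-n}
\]
for infinitely many $n$. This proves Theorem~3.

A typical sequence behaves differently. Let $p_n(Y)$ be the probability that
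$Y\in[T_\xi]$ and $T_\xi$ determines at least $n$ bits. Then
\[
  2^np_n(Y)\to0\quad\text{for almost every }Y .
\]
To see this, let $b(\xi)$ be the number of bits that $T_\xi$ determines, and
let $e_m(Y)$ be the probability that $Y\in[T_\xi]$ and $b(\xi)=m$. By
Fubini's theorem, $\int e_m\,d\lambda\le2^{-m}\Pr[b=m]$ and
$\int e_\infty\,d\lambda=0$. So for almost every $Y$ we have $e_\infty(Y)=0$
and $\sum_m2^me_m(Y)<\infty$. For these $Y$, the tail
$\sum_{m\ge n}2^me_m(Y)$ bounds $2^np_n(Y)$ and tends to 0.

\section*{Discussion}

Theorem~1 says something about long programs as well as short ones. Name any
$n$ positions of $\Omega$, and count a program as the string of bits that
$U$ actually reads. Then at most $2^{N-n+c}$ programs of length at most $N$
generate sound systems that determine those positions. For $N<n-c$ the count
is zero, which is Chaitin's theorem. For larger $N$, where his theorem
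imposes no restriction, the successful programs are still no more common, up
to a constant factor, than lucky guesses.

Chaitin compares the bits of $\Omega$ to coin tosses. Theorem~1 supports the
comparison for every finite question fixed in advance. Theorem~3 shows where
it stops. When the program picks the positions, $\Omega$ is infinitely often
easier than a typical sequence by a factor greater than $n\log n$. The
reason is that $\Omega$ can be approached from below. That does not reveal a
bit, but it can tell a guesser when to stay silent.

The proofs use only the randomness of $\Omega$ and its approximation from
below, so they apply to the halting probability of any optimal
self-delimiting machine. The lower bounds also survive if the displayed
theories are closed under deduction in Peano arithmetic, since that
preserves soundness and only adds theorems.

The improvement is in the measure of complexity and in the class of
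statements covered. I have not computed $c$ for Chaitin's LISP, and I make
no claim that it is below 15328. Theorem~3 also settles only the upper
envelope of $2^np_n$. It does not determine $p_n$ up to a constant factor
for each individual $n$.

\end{document}
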